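\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hXi}{\widehat{\Xi}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hE}{\widehat{\mathbb{E}}}

\begin{document}
\title{Volatility estimation under nonparametric and endogenous market microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate integrated volatility from $n$ prices whose microstructure noise is an unknown $s$-H\"older function of $q$ limit order book variables. The order book may be nonstationary and may depend on past and current efficient returns. Its only restriction is a Doeblin condition. We show that the noiseless rate $n^{-1/2}$ is attainable if $s>q$ and is not attainable if $s<q$. For $q/2\le s\le q$, the minimax rate is $n^{-s/(2q)}$ up to logarithmic factors. The estimator corrects the plug-in realized volatility with predictable weights chosen by feedback. For $s>q$ it comes with confidence intervals, and it is efficient whenever the order book is exogenous.
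\end{abstract}

\section{Introduction}

High-frequency prices are very informative about volatility, but market microstructure noise removes much of this information. From $n$ observations of the efficient price, integrated volatility can be estimated at the rate $n^{-1/2}$. Under latent i.i.d.\ noise, the best rate is $n^{-1/4}$ (Gloter and Jacod, 2001). The noise is not entirely latent, however. It comes from the trading process, which the limit order book records. This leads to the set-up
\begin{equation}\label{model}
\underbrace{Z_i}_{\text{observed price}}=\underbrace{X_{t_i}}_{\text{efficient price}}+\underbrace{\phi(Q_i)}_{\text{explained noise}}+\underbrace{\epsilon_i}_{\text{residual noise}},
\end{equation}
where $Q_i$ collects observed variables such as the trade direction, the volume and the depth. In Roll (1984), for instance, $\phi(Q_i)=\theta I_i$ with $I_i=\pm1$ the trade direction.

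Li, Xie and Zheng (2016) and Chaker (2017) showed that the rate $n^{-1/2}$ can be recovered when $\phi$ is parametric. They estimate the parameter, subtract the fitted noise and compute realized volatility. Clinet and Potiron (2019) test for residual noise, and Clinet and Potiron (2021) extend the plug-in method to five classical estimators. Cui, Hu and Wang (2024) estimate $\phi$ nonparametrically and build a two-step Laplace estimator of volatility, allowing for residual noise and infinite variation jumps. Chaker (2017) also considers endogenous regressors in a linear specification.

The theory of Clinet and Potiron (2021) assumes that the form of $\phi$ is known and that the order book is exogenous: the Brownian motion driving $X$ must remain a Brownian motion when all the $Q_i$ are revealed in advance. Exogeneity conflicts with the structural models of Glosten and Harris (1988) and Madhavan, Richardson and Roomans (1997), in which trades move the efficient price. It also cannot simply be dropped. Take Roll's model with $X=\sigma W$, and let $I_i$ be the sign of the $i$th efficient return $x_i$. Least squares removes from $\sum x_i^2$ the amount
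\[
\frac{\big(\sum x_i(I_i-I_{i-1})\big)^2}{\sum (I_i-I_{i-1})^2}\to^{\Pb}\frac{\sigma^2}{\pi},
\]
so the plug-in estimator is inconsistent.

We ask how much the order book is worth without these two assumptions. The function $\phi$ is only known to be $s$-H\"older in $q$ continuous variables. The order book is any adapted sequence whose conditional law at each trade dominates a fixed multiple of the uniform law. Our main result, in Section \ref{sec:results}, is that without residual noise the minimax rate is
\begin{equation}\label{rates}
\begin{cases}
n^{-1/2} & \text{if } s>q,\\
n^{-s/(2q)}\ \text{up to logarithmic factors} & \text{if } q/2\le s\le q.
\end{cases}
\end{equation}
Thus the order book restores the noiseless rate when $s>q$. The gain then decreases with $s$, and at $s=q/2$ one is back at $n^{-1/4}$. An arbitrary residual noise of size $\rho_n$ adds a term $\rho_n^{1/2}$, which is also sharp. As far as we know, no such lower bound was available for \eqref{model}, and the rate $n^{-1/2}$ had not been obtained with both $\phi$ unknown and $Q$ endogenous.

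Our estimator has the form $\sum y_i(y_i+2w_i)$, where the $y_i$ are plug-in returns and the $w_i$ are predictable. When $w_i$ is a fixed linear function of past returns, this is a realized kernel (Zhou, 1996; Barndorff-Nielsen et al., 2008). We instead choose $w_i$ by a feedback rule that makes the sum insensitive to all smooth errors in $\phi$ at once. Trading bias for a martingale through recursively chosen weights is the idea of online debiasing in adaptive linear regression (Deshpande et al., 2018; Khamaru et al., 2021). Our recursion is an adjoint of temporal difference learning (Tsitsiklis and Van Roy, 1999), whose link with Dirichlet forms appears in Ollivier (2018). Here that link is used path by path, so no stationarity is needed. For the lower bound, we hide a slowly varying noise in a random function $\phi$ and use the order book to steer the posterior law of $\phi$.

Section \ref{sec:model} gives the model and Section \ref{sec:est} the estimator. The results are in Section \ref{sec:results}. Section \ref{sec:concl} concludes, and Section \ref{sec:proofs} contains the proofs.

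\section{Model}\label{sec:model}

We observe $(Z_i,Q_i)$ from \eqref{model} at the times $t_i=i/n$, $0\le i\le n$, on a space with filtration $(\F_t)_{t\in[0,1]}$. We write $\Delta_i$ for the increment between $t_{i-1}$ and $t_i$, and $\E_i=\E[\,\cdot\,|\F_{t_i}]$. Fix $K>0$, $r\in(0,1)$, $\lambda\in(0,1]$, $s>0$, and a sequence $\rho_n\ge0$ that is $O(n^{-c})$ for some $c>0$.

\smallskip\noindent\textbf{(A)} The efficient price is $X=X'+J$, where
\[
X'_t=X_0+\int_0^tb_u\,du+\int_0^t\sigma_u\,dW_u,\qquad J_t=\sum_{u\le t}\Delta X_u .
\]
The jump measure has compensator $dt\,F_t(dx)$. The quantities $|b_t|$, $\sigma_t^2$ and $\int(|x|^r\wedge1)F_t(dx)$ are bounded by $K$.

\smallskip\noindent\textbf{(B)} The variable $Q_i$ is $\F_{t_i}$-measurable with values in $\mathcal D\times[0,1]^q$, where $\mathcal D$ is a finite set and $q\ge1$. With $\mu$ the uniform probability on this space,
\begin{equation}\label{doeblin}
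\Pb(Q_i\in\cdot\,|\,\F_{t_{i-1}})\ge\lambda\mu(\cdot),\qquad 1\le i\le n.
\end{equation}

\noindent\textbf{(C)} For each element of $\mathcal D$, the derivatives of $\phi$ up to order $\lceil s\rceil-1$ are bounded by $K$, and those of the highest order are H\"older with exponent $s-\lceil s\rceil+1$ and constant $K$. The variable $\epsilon_i$ is $\F_{t_i}$-measurable and $|\epsilon_i|\le\rho_n$.

\smallskip
We denote by $\mathcal C_n$ the class of all models that satisfy (A)--(C). The target is
\[
\Xi=\int_0^1\sigma_t^2\,dt .
\]
The volatility needs no regularity, and the jumps may have infinite activity. The set $\mathcal D$ holds discrete variables such as the trade direction. Condition \eqref{doeblin} says that at each trade the book is refreshed with probability at least $\lambda$. Otherwise it may stay put or follow any rule based on the whole past. Even a refreshed value may depend on the current return $\Delta_iX$. The Roll example above satisfies (B) with $\lambda=1$, once an independent uniform coordinate is added.

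A constant can be moved from $\phi$ to $X_0$. In the upper bounds we therefore normalize $\int\phi\,d\mu=0$.

\section{Estimation under nonparametric noise}\label{sec:est}

A \emph{cell} of level $j$ is the product of an element of $\mathcal D$ and a dyadic cube of side $2^{-j}$. Put $P_j=2^{jq}$. Let $\mathcal V_j$ be the space of functions with $\mu$-mean zero that are polynomials of degree at most $q$ on each cell of level $j$. We use the inner product and norm of $L^2(\mu)$, and $\Pi_j$ is the orthogonal projection on $\mathcal V_j$. Define $\Phi_j(x)\in\mathcal V_j$ by $\langle f,\Phi_j(x)\rangle=f(x)$ for all $f\in\mathcal V_j$.

Let $\ell=\lceil\log n\rceil$ and $m=\lfloor\sqrt n/\ell\rfloor$. Let $j_0$ and $j^*$ be the largest levels with $P_{j_0}\le\sqrt n/\ell^{q+9}$ and $P_{j^*}\le n/\ell^4$. The accuracy we aim for is
\begin{equation}\label{delta}
\delta_n=\rho_n^{1/2}\vee\begin{cases}n^{-1/2}&\text{if }s>q,\\ n^{-s/(2q)}\ell^{q+10}&\text{if }s\le q.\end{cases}
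\end{equation}
We set $k=n\delta_n^2\ge1$ and $u=\ell\delta_n$. The powers of $\ell$ are chosen to shorten the proofs and are not meant for finite samples. All definitions are for $n$ large enough.

\subsection{Integrated volatility estimation}

Section \ref{sec:pilot} constructs an estimator $\hphi\in\mathcal V_{j_0}$ from the observations up to time $t_m$. For $i\ge m$, put $\widehat X_i=Z_i-\hphi(Q_i)$. For $i>m$, we truncate returns as in Mancini (2009):
\[
y_i=\Delta_i\widehat X\,\ind_{\{|\Delta_i\widehat X|\le u\}}.
\]
Let $g_i=\widehat X_i-X_{t_i}$ be the error in the estimated price, and let $x_i=y_i-\Delta_ig$. Expanding the squares gives, for any $w_i$,
\begin{equation}\label{key}
y_i(y_i+2w_i)=x_i^2+2(w_i-g_{i-1})x_i+2\big(y_ig_i+w_i\Delta_ig\big)-(g_i^2-g_{i-1}^2).
\end{equation}
The first term on the right is essentially the squared efficient return. If $w_i$ is predictable, the second is close to a martingale increment. The last one telescopes. The third term is \emph{linear} in the unknown error, with observed coefficients, and we choose the weights so that its sum is small.

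The first part of the weight is an exponential kernel. Starting from $w'_{m+1}=0$, set
\[
d_i=(w_i'+y_i)/k,\qquad w'_{i+1}=w'_i+y_i-d_i .
\]
When $k=1$, this is just $w'_i=0$ and $d_i=y_i$.

The second part is the feedback. Split $\{m+1,\dots,n\}$ into consecutive \emph{stages} $I_{j^*},I_{j^*-1},\dots,I_{j_0}$, in this order. For $j<j^*$ the stage $I_j$ has length $\ell^3P_j$, and $I_{j^*}$ takes all the other indices. Put $\gamma_j=1/(\ell P_j)$. Starting from $S_m=0$, define weights $w_i''$ and signed measures $S_i$, for $i\in I_j$, by
\begin{equation}\label{feedback}
\begin{aligned}
w_i''&=\gamma_j\,S_{i-1}\big(\Phi_j(Q_{i-1})\big),\\
S_i(f)&=S_{i-1}(f)+d_if(Q_i)+w_i''\big(f(Q_i)-f(Q_{i-1})\big).
\end{aligned}
\end{equation}
Each return deposits a mass $d_i$ at the current state of the book. The weight $w_i''$ carries part of the excess mass near $Q_{i-1}$ to the next state, wherever that turns out to be. The resolution decreases at the end of the sample, when there is no time left to visit small cells.

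Finally we subtract a moving average, which removes a bias due to the drift. With $h=\lfloor n/\ell\rfloor$, and $w'_i=w''_i=0$ for $i\le m$, set
\begin{equation}\label{estimator}
\bar w_i=\frac1h\sum_{l=1}^h(w'_{i-l}+w''_{i-l}),\qquad w_i=w_i'+w_i''-\bar w_i,\qquad \hXi=\sum_{i=m+1}^ny_i(y_i+2w_i).
\end{equation}
Each $w_i$ is $\F_{t_{i-1}}$-measurable. If $s>q$ and $\rho_n\le1/n$, the estimator does not depend on $s$, $\lambda$, $K$ or $r$.

\subsection{Noise function estimation}\label{sec:pilot}

We need a uniform bound on $\hphi-\phi$, because the book may linger where the error is largest. We get it from an empirical version of value iteration. Call \emph{subcells} the cells of level $j_0+\lceil\log_2\ell\rceil$. Form $\ell^3$ consecutive rounds of $\lfloor m/\ell^3\rfloor$ indices within $\{1,\dots,m\}$, and start from $\hphi=0$.

In each round and for each subcell $B$, let $I(B)$ consist of the first $\ell^4$ indices $i$ of the round with $Q_{i-1}\in B$. At the end of the round, simultaneously for all $B$, subtract from $\hphi$ on $B$ the constant
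\[
\ell^{-4}\sum_{i\in I(B)}\big(\Delta_iZ-\hphi(Q_i)+\hphi(Q_{i-1})\big).
\]
If there are fewer than $\ell^4$ such indices, subtract nothing. After each \emph{cycle} of $\ell^2$ rounds, replace $\hphi$ by $\Pi_{j_0}\hphi$.

\begin{proposition}\label{prop:pilot}
Let $a=\min(s,q+1)/q$. There is a constant $C$ such that, with probability tending to one uniformly over $\mathcal C_n$,
\[
\|\hphi-\phi\|_\infty+\rho_n\le G_n:=C\big(n^{-1/2}/\ell+P_{j_0}^{-a}+\rho_n\big).
\]
\end{proposition}

On this event $\max_i|g_i|\le G_n$, and in all cases $G_n=o(\delta_n)$.

\section{Properties of the method}\label{sec:results}

\subsection{Minimax rate}

The first theorem bounds the error of our estimator uniformly over the class.

\begin{theorem}\label{th:upper}
For every $s>0$, with $\delta_n$ given by \eqref{delta},
\[
\lim_{z\to\infty}\limsup_{n\to\infty}\sup_{\mathcal C_n}\Pb\big(|\hXi-\Xi|>z\delta_n\big)=0 .
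\]
\end{theorem}

The second applies to all estimators $\check\Xi$ based on $(Z_i,Q_i)_{0\le i\le n}$.

\begin{theorem}\label{th:lower}
Assume $\lambda<1$, and let
\[
\underline\delta_n=n^{-1/2}\vee\rho_n^{1/2}\vee\min\big(n^{-s/(2q)}\ell^{-1/2},\,n^{-1/4}\ell^{-3/2}\big).
\]
There is $c>0$ such that
\[
\liminf_{n\to\infty}\inf_{\check\Xi}\sup_{\mathcal C_n}\Pb\big(|\check\Xi-\Xi|\ge c\,\underline\delta_n\big)\ge1/3 .
\]
\end{theorem}

Comparing $\delta_n$ with $\underline\delta_n$ gives the main result.

\begin{corollary}
Assume $\lambda<1$. If $s>q$, the minimax rate over $\mathcal C_n$ is exactly $n^{-1/2}\vee\rho_n^{1/2}$. If $q/2\le s\le q$, it is $n^{-s/(2q)}\vee\rho_n^{1/2}$ up to powers of $\log n$. If $s<q$, no estimator attains $n^{-1/2}$, even when $\rho_n=0$.
\end{corollary}

The exponent has a simple reading. The sample resolves $\phi$ up to an error of about $n^{-s/q}$, and an endogenous error of size $A$ can shift the volatility by $A^{1/2}$ without being detected. The lower bound uses only continuous prices and order books whose conditional densities lie between $\lambda$ and $1/\lambda$.

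\begin{remark}
(slower books and covariances) Suppose that the book is refreshed only over $k_0$ trades, so that \eqref{doeblin} holds with $\F_{t_{i-k_0}}$ in place of $\F_{t_{i-1}}$. For fixed $k_0$, using every $k_0$th observation gives the same rates. For two assets observed synchronously, with $Q_i$ containing both books, Theorem \ref{th:upper} applies to the sum and the difference of the prices, and hence to the integrated covariance.
\end{remark}

\subsection{Inference}

We now take $s>q$ and $n\rho_n\to0$. The stochastic basis and $X$ are fixed, while $Q_i$ and $\epsilon_i$ may depend on $n$. The variance estimator is
\[
\hV_t=n\sum_{m<i\le nt}\Big(\frac23y_i^4+\frac83w_iy_i^3+4w_i^2y_i^2\Big).
\]

\begin{theorem}\label{th:clt}
There are continuous martingales $M^n$, starting at zero, such that
\[
\sqrt n(\hXi-\Xi)=M^n_1+o_\Pb(1),\qquad\langle M^n\rangle_1=O_\Pb(1),\qquad \hV_t-\langle M^n\rangle_t\to^{\Pb}0\quad\text{for each }t.
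\]
\begin{enumerate}
\item[(i)] If $\hV_t\to^\Pb V_t$ for each $t$, with $V$ continuous, then $\sqrt n(\hXi-\Xi)\to\mathcal{MN}(0,V_1)$ stably in law.
\item[(ii)] Suppose that $\sigma$ is c\`adl\`ag and that the book is exogenous, in the sense that
\[
\E\Big[\int_{t_{i-1}}^{t_i}\sigma_t\,dW_t\,\Big|\,\F_{t_{i-1}},Q_i\Big]=0\quad\text{for all }i.
\]
Then $\hXi-\sum_{i=1}^n(\Delta_iX')^2=o_\Pb(n^{-1/2})$, and (i) holds with $V_t=2\int_0^t\sigma_u^4\,du$.
\end{enumerate}
\end{theorem}

The exogeneity assumption of Clinet and Potiron (2021) implies the one in (ii). In that case the estimator has the efficient variance of the noiseless problem, although $\phi$ is unknown. For a general nonstationary book, $\hV_t$ need not converge. The conservative interval below, based on the mixture method of Robbins (1970), does not require it to.

\begin{corollary}\label{cor:ci}
For any fixed $v>0$ and $\alpha\in(0,1)$,
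\[
\liminf_{n\to\infty}\Pb\Big(n(\hXi-\Xi)^2\le(\hV_1+v)\log\frac{\hV_1+v}{v\alpha^2}\Big)\ge1-\alpha ,
\]
and the corresponding interval has length $O_\Pb(n^{-1/2})$. In case (i) or (ii), if $V_1>0$ almost surely, then $\sqrt n(\hXi-\Xi)/\hV_1^{1/2}\to\mathcal N(0,1)$.
\end{corollary}

\section{Conclusion}\label{sec:concl}

Order book data restore the noiseless rate for integrated volatility without a parametric model, exogeneity or stationarity, provided that the smoothness of the noise function exceeds the number of continuous variables. Below that threshold this is impossible. We have not determined the logarithmic factors for $s\le q$, the minimax exponent for $s<q/2$, or the efficiency bound under endogeneity. Irregular sampling times are not treated.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The positive constants $c$ and $C$ depend only on the parameters of the class and may change between lines. We take $n$ large, and the estimates in the upper bounds are uniform over $\mathcal C_n$. In those proofs we may assume $s\le q+1$, after changing $K$. Thus $a=s/q$ throughout. We write $\delta=\delta_n$ and $G=G_n$.

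Equivalence of norms for polynomials and Taylor's formula give
\begin{equation}\label{poly}
\|\Phi_j(x)\|^2\le CP_j,\qquad\|\Pi_jf\|_\infty\le C(\sup f-\inf f),\qquad\|\phi-\Pi_j\phi\|_\infty\le CP_j^{-a}.
\end{equation}
Also, the oscillation of $f\in\mathcal V_{j_0}$ on a subcell is at most $C\|f\|_\infty/\ell$. We use repeatedly that a continuous martingale with quadratic variation at most $v$ exceeds $z$ in absolute value with probability at most $2e^{-z^2/(2v)}$.

\subsection{Proof of Proposition \ref{prop:pilot}}

Let $g=\phi-\hphi$ be the error at the start of a round. Put $M=\sup g-\inf g$, and let $O$ be the largest oscillation of $g$ on a subcell. For each round and each subcell $B$, the following hold outside an event of probability $Ce^{-c\ell^2}$.
\begin{itemize}
\item The set $I(B)$ has $\ell^4$ elements. Indeed, by \eqref{doeblin} the number of visits to $B$ dominates a binomial variable with mean at least $c\ell^5$.
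\item The average of $g(Q_i)-\E_{i-1}g(Q_i)$ over $I(B)$ is at most $M/\ell$ in absolute value. This is the Azuma--Hoeffding inequality, since the event $\{i\in I(B)\}$ is predictable.
\item The average of $\Delta_iX'$ over $I(B)$ is at most $2n^{-1/2}/\ell$ in absolute value.
\end{itemize}
There are at most $n$ pairs of a round and a subcell, so these statements hold simultaneously with probability tending to one. Moreover, with $z=n^{-1/2}/\ell$,
\[
\Pb\Big(\sum_{t\le t_m}|\Delta X_t|\ge z\Big)\le\E\sum_{t\le t_m}\Big(1\wedge\frac{|\Delta X_t|}z\Big)\le Kz^{-r}\frac mn\to0,
\]
because $r<1$. We work on the event where all these bounds hold.

After the round, the error at $x\in B$ is
\[
g(x)+\ell^{-4}\sum_{i\in I(B)}\big(\Delta_iX+\Delta_i\epsilon+g(Q_i)-g(Q_{i-1})\big).
\]
Here $|g(x)-g(Q_{i-1})|\le O$. By \eqref{doeblin}, $\E_{i-1}g(Q_i)$ lies in the interval $\lambda\int g\,d\mu+(1-\lambda)[\inf g,\sup g]$, which does not depend on $i$ or $B$. Put $\nu=3n^{-1/2}/\ell+2\rho_n$. A round therefore leaves $O$ unchanged and replaces $M$ by at most
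\[
(1-\lambda+2/\ell)M+2O+2\nu\le(1-\lambda/2)M+2O+2\nu .
\]
Let $\Lambda$ be the value of $O+M/\ell$ at the start of a cycle. After its $\ell^2$ rounds we have $M\le C(\Lambda+\nu)$. The projection then replaces $g$ by $(\phi-\Pi_{j_0}\phi)+\Pi_{j_0}g$. By \eqref{poly}, the values at the end of the cycle satisfy
\[
M_{\rm new}\le C(\Lambda+\nu+P_{j_0}^{-a}),\qquad\Lambda_{\rm new}\le C(\Lambda+\nu)/\ell+CP_{j_0}^{-a}.
\]
Iterate the second inequality $\ell-1$ times and apply the first to the last cycle. Since $(C/\ell)^{\ell-1}=o(1/n)$, we get $M\le C(\nu+P_{j_0}^{-a})$. The final error has mean zero, so $\|g\|_\infty\le M$. \qed

\subsection{Proof of Theorem \ref{th:upper}}

We condition on the event of Proposition \ref{prop:pilot}, which belongs to $\F_{t_m}$. From now on $g=\phi-\hphi$ is the final error, so that $g_i=g(Q_i)+\epsilon_i$ and $|g_i|\le G=o(\delta)$. Sums over $i$ run from $m+1$ to $n$.

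\medskip\noindent\emph{Step 1: truncation.} Put $e_i=x_i-\Delta_iX'$ and note that $|\Delta_ig|\le u/4$. Suppose first that $|\Delta_iX'|\le u/4$. If the return is kept, then $e_i=\Delta_iJ$ and $|e_i|\le2u$. If it is truncated, then $|e_i|\le u/2<|\Delta_iJ|$. In both cases $|e_i|\le|\Delta_iJ|\wedge2u$. The event $|\Delta_iX'|>u/4$ has conditional probability at most $2e^{-c\ell^2}$, and on it $|e_i|\le6|\Delta_iX'|$. Since $|x|\wedge2u\le(2u)^{1-r}(|x|^r\wedge1)$, we obtain
\begin{equation}\label{trunc}
\E_{i-1}|e_i|\le Cu^{1-r}/n,\qquad\E_{i-1}e_i^2\le Cu^{2-r}/n .
\end{equation}
As $\delta$ is polynomially small, $u^{2-r}=o(\delta)$.

In particular $|\E_{i-1}x_i|\le C/n$ and $\E_{i-1}x_i^2\le C/n$. Now
\[
w_i'+y_i=\sum_{l=m+1}^i(1-1/k)^{i-l}(x_l+\Delta_lg).
\]
The terms $x_l$ contribute at most $C(\sqrt{k/n}+k/n)\le C\delta$ in $L^2$. By summation by parts, the terms $\Delta_lg$ contribute at most $2G$. Hence
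\begin{equation}\label{dbound}
\E(w_i')^2\le C\delta^2,\qquad\E d_i^2\le C\delta^2/k^2 .
\end{equation}

\noindent\emph{Step 2: stability of the feedback.} Let $S^{(j)}$ be the measure $S_i$ at the end of stage $j$. Let $v^{(j)}\in\mathcal V_j$ represent it on $\mathcal V_j$, that is, $\langle v^{(j)},f\rangle=S^{(j)}(f)$ for $f\in\mathcal V_j$.

\begin{lemma}\label{lem:feedback}
Let $d_i^\circ$ be square integrable with $\E[d_i^\circ|\F_{t_{i-1}},Q_i]=0$, for instance $d_i^\circ=0$. Let $D^2=\max_i\E[(d_i-d_i^\circ)^2+d_i^2/\ell]$. Then
\[
\E\|v^{(j)}\|^2\le\frac{CD^2}{\gamma_j^2},\qquad\sum_{i\in I_j}\E(w_i'')^2\le C|I_j|D^2,\qquad\max_i(w_i'')^2=O_\Pb\Big(\frac{nD^2}\ell\Big).
\]
\end{lemma}

\begin{proof}
Fix a stage $j$, drop the index $j$, and let $v_i\in\mathcal V_j$ represent $S_i$ on $\mathcal V_j$. Write $v^-=v_{i-1}(Q_{i-1})$ and $v^+=v_{i-1}(Q_i)$. By \eqref{feedback}, $w_i''=\gamma v^-$ and
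\[
\zeta:=v_i-v_{i-1}=d_i\Phi(Q_i)+\gamma v^-\big(\Phi(Q_i)-\Phi(Q_{i-1})\big).
\]
By \eqref{poly}, $\|\Phi(x)\|^2\le C/(\gamma\ell)$. Hence
\[
\|\zeta\|^2\le\frac C{\gamma\ell}(|d_i|+\gamma|v^-|)^2,\qquad|\zeta(Q_i)|\le\frac C{\gamma\ell}(|d_i|+\gamma|v^-|).
\]
Consider the energy $\mathcal E_i=\|v_i\|^2-\gamma v_i(Q_i)^2$, which lies between $\|v_i\|^2/2$ and $\|v_i\|^2$. From $2v^-(v^+-v^-)=(v^+)^2-(v^-)^2-(v^+-v^-)^2$ we get
\begin{align*}
\mathcal E_i-\mathcal E_{i-1}&=2d_iv^+-\gamma(v^+-v^-)^2+\|\zeta\|^2-2\gamma v^+\zeta(Q_i)-\gamma\zeta(Q_i)^2\\
&\le2d_iv^+-\gamma(v^+-v^-)^2+\frac C\ell\big(\gamma(v^-)^2+\gamma(v^+)^2+d_i^2/\gamma\big).
\end{align*}
Since $v_{i-1}$ has mean zero, \eqref{doeblin} gives
\[
\E_{i-1}(v^+-v^-)^2\ge\lambda\int(v_{i-1}-v^-)^2d\mu=\lambda\big(\|v_{i-1}\|^2+(v^-)^2\big).
\]
As $(v^+)^2\le2(v^-)^2+2(v^+-v^-)^2$, the left side also dominates $c\,\E_{i-1}(v^+)^2$. Now use $\E_{i-1}[d_i^\circ v^+]=0$ and Young's inequality on $2(d_i-d_i^\circ)v^+$. For large $n$ this yields
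\begin{equation}\label{energy}
\E_{i-1}\mathcal E_i\le\mathcal E_{i-1}-c\gamma\big(\mathcal E_{i-1}+(v^-)^2\big)+\frac C\gamma\E_{i-1}\big[(d_i-d_i^\circ)^2+d_i^2/\ell\big].
\end{equation}

Stage $j$ starts from $\Pi_jv^{(j+1)}$, where $v^{(j^*+1)}=0$, and $\gamma_j|I_j|\ge\ell^2$. Iterating \eqref{energy},
\[
\E\|v^{(j)}\|^2\le2e^{-c\ell^2}\E\|v^{(j+1)}\|^2+CD^2/\gamma_j^2 .
\]
Since $\gamma_j/\gamma_{j+1}=2^q$, the first claim follows by downward induction. It implies that the expectation of $\gamma\mathcal E$ at the start of the stage is at most $CD^2/\gamma\le C|I_j|D^2$. Multiplying \eqref{energy} by $\gamma$ and summing over the stage gives the second claim.

Finally, optional stopping in \eqref{energy} shows that $\gamma\mathcal E_i$ exceeds $z$ during stage $j$, starting value included, with probability at most $C|I_j|D^2/z$. Sum over $j$ and use $(w_i'')^2\le C\gamma\mathcal E_{i-1}/\ell$.
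\end{proof}

Take $d_i^\circ=0$. By \eqref{dbound}, $D\le C\delta/k$. Averaging does not increase sums of squares, so
\begin{equation}\label{wbound}
\sum\E(w_i'+w_i'')^2\le Cn\delta^2,\qquad\sum\E w_i^2\le Cn\delta^2 .
\end{equation}

\noindent\emph{Step 3: the linear term.} Let $R=\sum(y_ig_i+w_i\Delta_ig)$. Since $y_i+w_i'=d_i+w'_{i+1}$,
\[
R=S_n(g)+w'_{n+1}g_n+\sum(d_i\epsilon_i+w_i''\Delta_i\epsilon)-\sum\bar w_i\Delta_ig .
\]
In $L^1$, the second term is at most $C\delta G$ and the third at most $Cn\rho_nD\le C\rho_n/\delta$. By summation by parts, the last is bounded by $3Gh^{-1}\sum|w_i'+w_i''|$, whose mean is at most $C\ell G\delta=o(\delta)$.

For the first term, put $S^{(j^*+1)}=0$ and write
\[
S_n(g)=\sum_{j=j_0}^{j^*}(S^{(j)}-S^{(j+1)})(g-\Pi_jg)+\sum_{j=j_0+1}^{j^*}\langle v^{(j)},\Pi_jg-\Pi_{j-1}g\rangle+\langle v^{(j_0)},\Pi_{j_0}g\rangle .
\]
For $j\ge j_0$ we have $g-\Pi_jg=\phi-\Pi_j\phi$, because $\hphi\in\mathcal V_{j_0}$. The total variation of $S^{(j)}-S^{(j+1)}$ is at most $\sum_{i\in I_j}(|d_i|+2|w_i''|)$. By \eqref{poly}, Lemma \ref{lem:feedback} and $1/\gamma_j\le|I_j|$,
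\[
\E|S_n(g)|\le C\frac\delta k\Big(nP_{j^*}^{-a}+\ell^3\sum_{j=j_0}^{j^*-1}P_j^{1-a}+\ell P_{j_0}G\Big).
\]
The first two terms in the bracket tend to zero if $a>1$. If $a\le1$, they are at most $C\ell^4n^{1-a}=o(k)$. The third is at most $\sqrt nG=o(\sqrt k)$. Therefore
\[
\E|R|\le o(\delta)+C\rho_n/\delta .
\]

\noindent\emph{Step 4: conclusion.} We sum \eqref{key} over $i$. With probability tending to one, $\max_i|\Delta_iX'|\le u$. So \eqref{trunc} gives $\sum x_i^2=\sum(\Delta_iX')^2+O_\Pb(u^{2-r})$. By \eqref{trunc} and \eqref{wbound}, $\sum(w_i-g_{i-1})e_i=O_\Pb(\delta u^{1-r})$. Also $\sum g_{i-1}\Delta_iX'=O_\Pb(G)$, and $\int_0^{t_m}\sigma_t^2dt=o(n^{-1/2})$. It\^o's formula then gives
\begin{equation}\label{expansion}
\hXi-\Xi=2\sum\int_{t_{i-1}}^{t_i}(X'_t-X'_{t_{i-1}}+w_i)\,dX'_t+o_\Pb(\delta)+O_\Pb(\rho_n/\delta).
\end{equation}
By \eqref{wbound}, the first term is $O_\Pb(n^{-1/2}+\delta)$. Since $\rho_n\le\delta^2$, the theorem follows. \qed

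\subsection{Proof of Theorem \ref{th:lower}}

The term $n^{-1/2}$ is the usual two-point bound for $X=\sigma W$ with constant $\sigma$, no noise and an independent book. For the other two terms, we construct two models that produce the same observations.

\medskip\noindent\emph{Step 1: from discrete to continuous time.} Let $L_0=3^q+2$, and fix $\eta>0$ with $\eta^2(1+L_0^2)^2\le K$.

\begin{lemma}\label{lem:embed}
Let $(U_i)$ be adapted to a filtration $(\G_i)$, with $|U_i|\le L_0\eta n^{-1/2}$ and $|\E[U_i|\G_{i-1}]|\le K/n$. Let $W^\circ$ be a Brownian motion independent of $\G_n$. Then there are a filtration with $\F_{t_i}=\G_i\vee\sigma(W_t^\circ,t\le t_i)$ and a continuous process $X$ satisfying (A) such that
\[
\Delta_iX=\eta\Delta_iW^\circ+U_i,\qquad\Xi=\eta^2+\sum_{i=1}^nU_i^2+O_\Pb(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
For $t_{i-1}\le t<t_i$, let $\F_t$ be generated by $\F_{t_{i-1}}$ and the past of
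\[
Y_t=\eta(W_t^\circ-W^\circ_{t_{i-1}})+n(t-t_{i-1})U_i .
\]
Let $\widehat U_t$ and $\Gamma_t$ be the conditional mean and variance of $U_i$ given $\F_t$. The filtering equations (Liptser and Shiryaev, 2001, Chapter 8) read
\[
dY_t=n\widehat U_tdt+\eta\,dW_t,\qquad d\widehat U_t=(n/\eta)\Gamma_t\,dW_t,
\]
where the innovation $W$ is an $(\F_t)$-Brownian motion. Put $X_t=X_{t_{i-1}}+Y_t+n(t_i-t)(\widehat U_t-\widehat U_{t_{i-1}})$. This process is continuous, has the required increments, and satisfies
\[
dX_t=n\widehat U_{t_{i-1}}dt+\eta\big(1+n^2(t_i-t)\Gamma_t/\eta^2\big)dW_t .
\]
Since $\Gamma_t\le L_0^2\eta^2/n$, condition (A) holds. Finally, $\int_{t_{i-1}}^{t_i}\sigma_t^2dt-\eta^2/n-U_i^2$ is bounded by $C/n$ and has conditional mean $O(n^{-2})$.
\end{proof}

\noindent\emph{Step 2: two explanations of the same prices.} Let $A\to0$ with $nA\to\infty$, and put $\theta=(KA/800)^{1/2}$. Then $A$ and $n^{-1/2}$ are both $o(\theta)$. Suppose that a filtration $(\Ob_i)$ carries signs $\chi_{i,0},\dots,\chi_{i,3^q}$ that are independent and fair given $\Ob_{i-1}$. With $\xi_0=0$, define
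\begin{equation}\label{xi}
U_i^0=\frac\eta{\sqrt n}\sum_{l=0}^{3^q}\chi_{i,l},\qquad\xi_i=\Big(1-\frac K{2nA}\Big)\xi_{i-1}+\frac\theta{\sqrt n}\chi_{i,0}\ind_{\{|\xi_{i-1}|\le A/2\}} .
\end{equation}
By induction, $|\xi_i|\le A$ and $\E\xi_i^2\le A^2/400$. Let $\varphi_n$ be the fraction of indices $i$ with $|\xi_{i-1}|\le A/2$. Markov's inequality, used twice, gives $\Pb(\varphi_n\ge1/2)\ge0.98$. Substituting \eqref{xi} and bounding the martingale terms,
\begin{equation}\label{cov}
\sum_{i=1}^nU_i^0\xi_i=\eta\theta\varphi_n+O_\Pb(A+\theta n^{-1/2}).
\end{equation}

\emph{Model 0} has no noise, and its price is given by Lemma \ref{lem:embed} applied to $U^0$ and $(\Ob_i)$, with $X_0=0$. \emph{Model 1} has a noise $(N_i)$ adapted to a filtration $\G_i\supset\Ob_i$. Put $U_i^1=U_i^0-\Delta_iN$. We will arrange that:
\begin{enumerate}
\item[(a)] $\max_i|N_i|=o(\theta)$ and $\max_i|\Delta_iN|=o(n^{-1/2})$, with deterministic bounds;
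\item[(b)] with probability tending to one, $|\E[U_i^1|\G_{i-1}]|\le K/n$ for all $i$;
\item[(c)] $\sum_iU_i^0(N_i-\xi_i)=o_\Pb(\theta)$.
\end{enumerate}
Replace $U_i^1$ by zero from the first index at which the bound in (b) fails. This index is predictable. The efficient price of Model 1 is then given by Lemma \ref{lem:embed}, with the same $W^\circ$ and with $X_0=-N_0$. Both models use the same order book. With probability tending to one they have the same observations, and
\[
\sum_i(U_i^0)^2-\sum_i(U_i^1)^2=2\sum_iU_i^0N_i-2\sum_iN_{i-1}U_i^1-(N_n^2-N_0^2).
\]
The last two terms are $o_\Pb(\theta)$ by (a) and (b). By (c), \eqref{cov} and Lemma \ref{lem:embed}, the two integrated volatilities differ by $2\eta\theta\varphi_n+o_\Pb(\theta)$. This is at least $\eta\theta/2$ with probability at least $0.98-o(1)$. Hence every estimator has an error of at least $\eta\theta/4$, with probability at least $0.49-o(1)$, in one of the two models.

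\medskip\noindent\emph{Step 3: residual noise.} By passing to subsequences and using the bound $n^{-1/2}$, we may assume $n\rho_n\to\infty$. Take $A=\rho_n$, $\phi=0$, an independent i.i.d.\ book, $\G_i=\Ob_i$ and $N_i=\epsilon_i=\xi_i$. Conditions (a)--(c) follow from \eqref{xi}. This gives the term $\rho_n^{1/2}$.

\medskip\noindent\emph{Step 4: hiding $\xi$ in a smooth function.} It remains to treat $a<1$, with $\epsilon_i=0$. The discrete coordinate of $Q_i$ is drawn uniformly and plays no role. For constants $L$ large and $c_1,c_2$ small, chosen below, put
\[
\beta=c_1/\ell,\qquad\tau=c_2\min(n^{-a},n^{-1/2}\ell^{-2}),\qquad A=\beta\tau/4 .
\]
Then $nA\to\infty$, and $\theta$ has the order of the third term of $\underline\delta_n$.

Divide $[0,1]^q$ into a grid of $p$ equal cubes, with $Ln\le p\le2^qLn$. We write $z\in B$ if $z$ is a vertex of the cube $B$. Let $(h_z)$ be a nonnegative smooth partition of unity, made of translates of one rescaled function, such that $h_z$ vanishes on the cubes that do not have $z$ as a vertex. Give each cube an independent uniform vector of signs $\omega_B=(\omega_{B,z})_{z\in B}$, and set
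\[
\phi_\omega=\sum_B\phi_B,\qquad\phi_B=\tau\sum_{z\in B}\omega_{B,z}h_z .
\]
The H\"older norm of $\phi_\omega$ is at most $C\tau p^a$, so (C) holds for $c_2$ small. At a given point, $\phi_B$ can be nonzero only for the at most $3^q$ cubes that touch the cube of that point.

We now generate signs, waiting times and states of the book. Together they generate $(\Ob_i)$, and $\G_i=\Ob_i\vee\sigma(\omega)$. Every likelihood below factorizes over the cubes. The posterior law of $\omega$ therefore remains a product $\prod_B\pi_B$, where $\pi_B$ is a density with respect to the uniform law of $\omega_B$. Write $\hE$ for the expectation under the current posterior. Draw $Q_0$ uniformly. Step $i$ has three parts.
\begin{enumerate}
\item For each cube $B$ that touches the cube of $Q_{i-1}$, draw one of the signs $\chi_{i,l}$, $l\ge1$, with mean
\[
-\frac{\sqrt n}\eta\big(\phi_B(Q_{i-1})-\hE\phi_B(Q_{i-1})\big).
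\]
The other signs, including $\chi_{i,0}$, are fair. All are independent given $\G_{i-1}$. Update the posterior, and update $\xi$ by \eqref{xi}.
\item Compute
\[
v_z=\frac{\xi_i}\tau-\sum_{B\ni z}\hE\,\omega_{B,z},\qquad f_B(\omega_B)=1+\frac1{\pi_B(\omega_B)}\sum_{z\in B}v_z\omega_{B,z}.
\]
As a safeguard, if $|f_B-1|>(1-\lambda)/2$ for some $B$ and some value of $\omega_B$, replace all the $f_B$ by $1$.
\item Give each cube an independent exponential clock of rate $f_B(\omega_B)/p$. Let $T_i$ be the first ringing time and $B_i$ the cube that rings. Draw $Q_i$ uniformly in $B_i$. The likelihood is proportional to $f_{B_i}\prod_Be^{-T_if_B/p}$. Update the posterior.
\end{enumerate}

Since the posterior is a product, the signs are independent and fair given $\Ob_{i-1}$, as Step 2 requires. Given $\G_{i-1}$ and the signs, $Q_i$ has density $pf_B/\sum_{B'}f_{B'}$ on $B$. By the safeguard, this lies in $[\lambda,1/\lambda]$. So (B) holds for both filtrations. We take $N_i=\phi_\omega(Q_i)$. Conditionally on $\omega$, Model 1 then belongs to $\mathcal C_n$, and a bound on the average over $\omega$ implies the same bound for some $\omega$. Condition (a) holds because $|N_i|\le2^q\tau=o(n^{-1/2})$.

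\medskip\noindent\emph{Step 5: proof of (b) and (c).} Suppose the safeguard is not used. Then $f_B\pi_B$ is a probability density, under which the mean of $\omega_{B,z}$ is larger by $v_z$ than under $\pi_B$. Replacing $\pi_B$ by $f_B\pi_B$ thus resets $\sum_{B'\ni z}\hE\,\omega_{B',z}$ to $\xi_i/\tau$ at every vertex $z$ of $B$. Since $\sum_{z\in B}h_z=1$ on $B$, the posterior after part 1 satisfies
\begin{equation}\label{reset}
\hE\big[f_B\,(\phi_\omega(x)-\xi_i)\big]=0\quad\text{for all }x\in B .
\end{equation}

Conditionally on $\omega$ and the past, $T_i$ is exponential with rate at least $1/2$, and each cube is chosen with probability at most $3/p$. With probability tending to one, therefore,
\begin{equation}\label{good}
\max_iT_i\le\ell^2,\qquad\sum_iT_i\le4n,\qquad\text{no cube is chosen more than $\ell$ times}.
\end{equation}
For the last point, the union bound is $p\,3^\ell/\ell!\to0$.

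We claim that, until one of the bounds in \eqref{good} is violated,
\begin{equation}\label{invariant}
\|\pi_B-1\|_\infty\le1/2\quad\text{and}\quad|v_z|\le\beta\quad\text{for all }B,z .
\end{equation}
This gives $|f_B-1|\le2^{q+1}\beta\to0$, so the safeguard is not used.

We argue by induction on the updates. In part 3 we first apply the factor $f_{B_i}$ and then the waiting factors. While \eqref{invariant} holds, a sign changes the density concerned by at most $C\tau\sqrt n$ in the sup norm. A waiting factor changes it by at most $C\beta T_i/p$, and being chosen changes it by at most $2^q\beta$. Each cube receives at most $3^q(\ell+1)$ signs. The sum $\sum_{B\ni z}\hE\,\omega_{B,z}$ starts at zero and is reset to $\xi_i/\tau$ when a cube with vertex $z$ is chosen. Otherwise it moves only through signs and waiting factors. Hence
\[
\|\pi_B-1\|_\infty\le C\big(\beta\ell+\tau\sqrt n\,\ell+\beta/L\big),\qquad|v_z|\le\frac{2A}\tau+C\big(\tau\sqrt n\,\ell+\beta/L\big),
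\]
where $C$ depends only on $q$ and $\eta$. Choose $L\ge4C$, $c_1\le1/(4C)$ and $c_2\le c_1/(4C)$. Since $2A/\tau=\beta/2$, the induction closes. If \eqref{good} holds up to step $i-1$, the argument covers every outcome of the signs at step $i$.

We draw two consequences. First, by \eqref{reset} and the bound on the waiting factors, the posterior at the end of step $i$ satisfies
\begin{equation}\label{postmean}
\hE\phi_\omega(Q_i)=\xi_i+O(\tau\beta T_i/p)=\xi_i+o(1/n)
\end{equation}
on the event \eqref{good}. This also holds for $i=0$, where both sides vanish.

Second, let $r_i$ be the conditional mean of $N_i-\xi_i$ given $\G_{i-1}$ and the signs of step $i$. If $\bar\phi^B$ is the average of $\phi_\omega$ over $B$, then
\[
r_i=\frac{\sum_Bf_B(\bar\phi^B-\xi_i)}{\sum_Bf_B},\qquad|r_i|\le C\tau .
\]
Suppose that \eqref{good} holds up to step $i-1$, and condition on $\Ob_{i-1}$ and the signs. The numerator has mean zero by \eqref{reset}. It is a function of the $p$ independent vectors $\omega_B$, each of which changes it by at most $C\tau$. The denominator is at least $p/2$. By the bounded differences inequality (McDiarmid, 1989), $|r_i|>\tau\ell p^{-1/2}$ has probability at most $2e^{-c\ell^2}$. Note that $\tau\ell p^{-1/2}=o(1/n)$. By Markov's inequality and a union bound, with probability tending to one,
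\begin{equation}\label{rbound}
\max_i|r_i|=o(1/n),\qquad\max_i\E\big[|r_i|\,\big|\,\G_{i-1}\big]\le\tau\ell p^{-1/2}+C\tau/n=o(1/n).
\end{equation}

By the choice of the signs, $\E[U_i^0|\G_{i-1}]=-N_{i-1}+\hE\phi_\omega(Q_{i-1})$, with the posterior at the end of step $i-1$. So \eqref{postmean} and \eqref{rbound} give, with probability tending to one and uniformly in $i$,
\[
\E[U_i^1|\G_{i-1}]=\xi_{i-1}-\E[\xi_i|\G_{i-1}]+o(1/n)=\frac{K\xi_{i-1}}{2nA}+o(1/n).
\]
Since $|\xi_{i-1}|\le A$, this proves (b). For (c), the terms $U_i^0(N_i-\xi_i-r_i)$ are $(\G_i)$-martingale differences bounded by $C\tau n^{-1/2}$, so their sum is $O_\Pb(\tau)$. By \eqref{rbound}, $\sum_iU_i^0r_i=o_\Pb(n^{-1/2})$. Both are $o_\Pb(\theta)$, and Step 2 completes the proof. \qed

\subsection{Proof of Theorem \ref{th:clt}}

Here $\delta=n^{-1/2}$, $k=1$, $w_i'=0$, $d_i=y_i$ and $nG^2\to0$. By \eqref{wbound} and Lemma \ref{lem:feedback},
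\begin{equation}\label{wsmall}
\sum w_i^2=O_\Pb(1),\qquad\max_i|w_i|\to^\Pb0 .
\end{equation}
Put $H_t=2\sqrt n(X'_t-X'_{t_{i-1}}+w_i)$ on $(t_{i-1},t_i]$ for $i>m$, and $H_t=0$ for $t\le t_m$. Then $\int_0^1H_t^2dt=O_\Pb(1)$. By \eqref{expansion}, $\sqrt n(\hXi-\Xi)=\int_0^1H_t\,dX'_t+o_\Pb(1)$.

We show that $\sup_t|\int_0^tH_u\,du|\to^\Pb0$. The integrals $\int_{t_{i-1}}^{t_i}(X'_t-X'_{t_{i-1}})dt$ have conditional means $O(n^{-2})$ and second moments $O(n^{-3})$, so they contribute $O_\Pb(n^{-1/2})$. Because of the moving average in \eqref{estimator}, every partial sum of the $w_i$ is bounded by a sum of $h$ consecutive terms $|w_l''|$. This is at most $(h\sum(w_l'')^2)^{1/2}=o_\Pb(\sqrt n)$, which proves the claim. Approximating paths by step functions in $L^2[0,1]$, we deduce that
\begin{equation}\label{weak}
\int_0^tH_u\psi_u\,du\to^\Pb0\quad\text{for every process $\psi$ with }\int_0^1\psi_u^2du<\infty\text{ a.s.}
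\end{equation}
Taking $\psi=b$ gives the expansion in the theorem, with $M_t^n=\int_0^tH_u\sigma_u\,dW_u$.

We turn to $\hV_t$. The form $\frac23x^2+\frac83xy+4y^2$ is positive definite, so $\hV_t^{1/2}$ is a norm of the sequence $\sqrt n(y_i^2,w_iy_i)$. Recall that $y_i-\Delta_iX'=e_i+\Delta_ig$. Replacing $y_i$ by $\Delta_iX'$ changes this norm by at most a constant times the square root of
\[
n\sum(e_i^2+G^2)\big(y_i^2+(\Delta_iX')^2+w_i^2\big).
\]
This is $O_\Pb(\ell^2u^{2-r}+nG^2)=o_\Pb(1)$, by \eqref{trunc}, \eqref{wbound} and $|y_i|\vee|\Delta_iX'|\le u$.

Next let $\Psi_i(x)=\frac23x^4+\frac83w_ix^3+4w_i^2x^2$, so that $\frac12\Psi_i''(x)=4(x+w_i)^2$. By It\^o's formula,
\[
n\Psi_i(\Delta_iX')=\Delta_i\langle M^n\rangle+n\int_{t_{i-1}}^{t_i}\Psi_i'(X'_t-X'_{t_{i-1}})\,dX'_t .
\]
We have $|\Psi_i'(x)|\le C(|x|^3+w_i^2|x|)$. The conditional variances of the martingale parts of the last term therefore sum to at most $C(n^{-1}+\sum w_i^4)$, which tends to zero in probability by \eqref{wsmall}. The drift parts sum to $O_\Pb(n^{-1/2})$. Since also $\max_i\Delta_i\langle M^n\rangle\to^\Pb0$, we obtain $\hV_t-\langle M^n\rangle_t\to^\Pb0$.

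For (i) we use Theorem IX.7.3 of Jacod and Shiryaev (2003). It gives the stable convergence of $M_1^n$ to $\mathcal{MN}(0,V_1)$ if, for each $t$, $\langle M^n\rangle_t\to^\Pb V_t$ and $\langle M^n,N\rangle_t\to^\Pb0$ for $N=W$ and for every bounded martingale $N$. The first condition holds by assumption. The second is \eqref{weak} with $\psi_t=\sigma_t\,d\langle W,N\rangle_t/dt$, which is square integrable by the Kunita--Watanabe inequality.

For (ii), apply Lemma \ref{lem:feedback} with $d_i^\circ=\int_{t_{i-1}}^{t_i}\sigma_t\,dW_t$. By \eqref{trunc} and $nG^2\to0$, we have $nD^2\to0$. Hence $\sum w_i^2\to^\Pb0$ and $\sum w_i\Delta_iX'=o_\Pb(n^{-1/2})$. The equivalence with $\sum_{i=1}^n(\Delta_iX')^2$ follows from \eqref{expansion}. The terms of $\hV_t$ that contain $w_i$ vanish in the limit. The remaining term converges to $2\int_0^t\sigma_u^4du$ by the law of large numbers for quarticity (Jacod and Protter, 2012, Theorem 3.4.1). \qed

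\subsection{Proof of Corollary \ref{cor:ci}}

For each real $z$, the variable $\exp(zM_1^n-z^2\langle M^n\rangle_1/2)$ has mean at most one. Integrating in $z$ against $\mathcal N(0,1/v)$ gives
\[
\E\Big[\Big(\frac v{v+\langle M^n\rangle_1}\Big)^{1/2}\exp\Big(\frac{(M_1^n)^2}{2(v+\langle M^n\rangle_1)}\Big)\Big]\le1 .
\]
Apply Markov's inequality at the level $1/\alpha'$, for $\alpha'\in(\alpha,1)$. By Theorem \ref{th:clt}, replacing $M_1^n$ by $\sqrt n(\hXi-\Xi)$ and $\langle M^n\rangle_1$ by $\hV_1$ causes errors that are $o_\Pb(1)$, and the gap between $\alpha$ and $\alpha'$ absorbs them. Letting $\alpha'\downarrow\alpha$ proves the coverage. The length follows from $\hV_1=O_\Pb(1)$, and the studentized limit from stable convergence. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barndorff-Nielsen, O. E., Hansen, P. R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. \emph{Econometrica} 76, 1481--1536.

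Chaker, S. (2017). On high frequency estimation of the frictionless price: The use of observed liquidity variables. \emph{J. Econometrics} 201, 127--143.

Clinet, S. and Potiron, Y. (2019). Testing if the market microstructure noise is fully explained by the informational content of some variables from the limit order book. \emph{J. Econometrics} 209, 289--337.

Clinet, S. and Potiron, Y. (2021). Estimation for high-frequency data under parametric market microstructure noise. \emph{Ann. Inst. Statist. Math.} 73, 649--669. arXiv:1712.01479.

Cui, W., Hu, J. and Wang, J. (2024). Nonparametric estimation for high-frequency data incorporating trading information. \emph{J. Econometrics} 240.

Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2018). Accurate inference for adaptive linear models. \emph{Proc. ICML}. arXiv:1712.06695.

Glosten, L. R. and Harris, L. E. (1988). Estimating the components of the bid/ask spread. \emph{J. Financial Economics} 21, 123--142.

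Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Stat.} 5, 225--242.

Jacod, J. and Protter, P. (2012). \emph{Discretization of Processes}. Springer.

Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. (2021). Near-optimal inference in adaptive linear regression. arXiv:2107.02266.

Li, Y., Xie, S. and Zheng, X. (2016). Efficient estimation of integrated volatility incorporating trading information. \emph{J. Econometrics} 195, 33--50.

Liptser, R. S. and Shiryaev, A. N. (2001). \emph{Statistics of Random Processes I}, 2nd ed. Springer.

Madhavan, A., Richardson, M. and Roomans, M. (1997). Why do security prices change? A transaction-level analysis of NYSE stocks. \emph{Rev. Financial Studies} 10, 1035--1064.

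Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \emph{Scand. J. Statist.} 36, 270--296.

McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.

Ollivier, Y. (2018). Approximate temporal difference learning is a gradient descent for reversible policies. arXiv:1805.00869.

Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. \emph{Ann. Math. Statist.} 41, 1397--1409.

Roll, R. (1984). A simple implicit measure of the effective bid-ask spread in an efficient market. \emph{J. Finance} 39, 1127--1139.

Tsitsiklis, J. N. and Van Roy, B. (1999). Average cost temporal-difference learning. \emph{Automatica} 35, 1799--1808.

Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates. \emph{J. Bus. Econom. Statist.} 14, 45--52.

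\endgroup
\end{document}
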